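\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\specdiv}{spdiv}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Jac}{Jac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal bounds for the good reduction of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

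\begin{abstract}
The reducible fibers of an indecomposable polynomial or rational function of degree $d$ are preserved, with their factorizations, by every ring morphism that does not kill a certain element $h$. How large must $h$ be? In characteristic $0$ its size is of order $d^2$ times that of the coefficients, both for reduction modulo $p$ and for specialization. For rational functions in positive characteristic the order is $d^4$. Both exponents are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$ and let $F$ be a polynomial of degree $d\ge2$ in $x_1,\dots,x_n$ over an algebraically closed field. It is called {\it indecomposable} if it cannot be written $u(P)$ with $P$ a polynomial and $u$ a one variable polynomial of degree $\ge 2$. Let $n(\lambda)$ be the number of distinct irreducible factors of $F-\lambda$. The $\lambda$ for which $F-\lambda$ is reducible form the {\it spectrum} of $F$. For indecomposable $F$ it is finite, and $\specdiv(F)=\sum_\lambda (n(\lambda)-1)\,\lambda$ is the {\it spectral divisor}. The following is known about their behavior under a morphism $\sigma$ from a ring $A$ to an algebraically closed field.
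\vskip 2mm

\noindent
(1) (Bodin, D\`ebes, Najib \cite[theorem 2.1]{BDN}) {\it Let $A$ be integrally closed with perfect fraction field $K$, and let $F\in A[x_1,\dots,x_n]$ be indecomposable over $\overline K$. There is a non-zero $h\in A$ such that, whenever $h^\sigma\ne0$, the polynomial $F^\sigma$ is indecomposable, $\sigma$ is defined at $\specdiv(F)$, and $\specdiv(F^\sigma)=\specdiv(F)^\sigma$.}
\vskip 2mm

\noindent
(2) (Bus\'e, Ch\`eze, Najib \cite[\S2]{BCN}) {\it If the coefficients of a polynomial or rational function are polynomials of degree $\le m$ in some parameters, then its spectrum commutes with specialization off a hypersurface of degree $\le 2(d^2-1)^2m$. If they are integers of absolute value $\le \mathcal H$, it commutes with reduction modulo all primes beyond an explicit bound.}
\vskip 2mm

The exponent of $\mathcal H$ in that bound is stated as $2d(d^2-1)$ in the arXiv version. Statement (2) does not control the numbers $n(\lambda)$. It rests on Ruppert's forms \cite{Ru}, which require characteristic $0$ or $p>d(d-1)$. We know of no better bounds.

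The proof of (1) gives more than is stated: the spectral values remain distinct, and the irreducible factors of each fiber remain irreducible and distinct. We call such a $\sigma$ {\it good}. This paper determines the order in $d$ of the smallest $h$ that guarantees this.

In \S\ref{sec:main} we show that $h$ can be taken of size $O_{n,d}(\mathcal H^{O(d^2)})$ over $\Zz$, and of degree $O(md^2)$ for a fixed number of parameters in characteristic $0$. In arbitrary characteristic the degree is $O(md^4)$ (theorem \ref{thm:main}). This holds for rational functions too. The three orders are attained, the first two by polynomials. Elimination theory is replaced by intersection theory on surfaces. One step, lemma \ref{lem:diag}, adapts the multisection inequality of Huang, Liu and Zhang \cite[theorem 3.1]{HLZ}. The passage to $\Zz$ uses volumes of divisors \cite{BFJ}, \cite{ELMNP}.

The equality of divisors in (1) allows spectral values to merge, so it may hold with a still smaller $h$. In \S\ref{sec:linear} we prove that degree $O(md)$ suffices, and is optimal, for one-parameter families of polynomials in two variables with squarefree leading form, in characteristic $0$ (theorem \ref{thm:linear}).

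Two questions are left open. For the equality of divisors alone and general $F$ in characteristic $0$, we only show that the order lies between $d$ and $d^2$. For good morphisms and polynomials in characteristic $p$, we only show that it lies between $d^3$ and $d^4$.

\section{Spectrum and good morphisms}\label{sec:main}

{\bf Notation:} The field $k$ is always algebraically closed. A {\it form} is a non-zero homogeneous polynomial in $x_0,\dots,x_n$. Factorizations are taken over an algebraic closure unless otherwise stated.

A {\it pencil} of degree $d\ge 2$ is a pair $(F,G)$ of homogeneous polynomials of degree $d$. Its {\it members} are the $\mu F-\lambda G$ with $(\lambda:\mu)\in\Pp^1$. It is {\it indecomposable} if $F$ and $G$ are linearly independent and some member is irreducible. For coprime $F,G$ this means that the rational function $F/G$ is indecomposable \cite[theorem 2.2]{Bo}. The {\it spectrum} is then the finite set of points of $\Pp^1$ with reducible member. A polynomial of degree $d$ is identified with the pencil formed by its homogenization and $x_0^d$; this only adds $\infty$ to its spectrum.

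Let $\OO$ be a valuation ring with algebraically closed fraction field. Points of projective spaces, and in particular forms up to scalars, have a reduction. A form {\it keeps its factorization} if its distinct irreducible factors reduce to distinct irreducible forms. An indecomposable pencil with coefficients in $\OO$ has {\it good reduction} if
\begin{itemize}
\item[(i)] the reduced pencil is indecomposable,
\item[(ii)] reduction is a bijection between the two spectra, and
\item[(iii)] every reducible member keeps its factorization.
\end{itemize}
For a pencil over a domain $A$ with fraction field $K$, a morphism $\sigma$ from $A$ to an algebraically closed field is {\it good} if there is good reduction at every valuation ring of $\overline K$ dominating $A_{\ker\sigma}$. Otherwise it is {\it bad}.

In the setting of (1), a good $\sigma$ satisfies all the conclusions of (1). Indeed by (ii) no finite spectral value reduces to $\infty$. These values are therefore integral over $A_{\ker\sigma}$, so $\sigma$ is defined at $\specdiv(F)$. The equality of divisors follows from (ii) and (iii).

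\subsection{Statement}

\begin{theorem}\label{thm:main}
Let $(F,G)$ be an indecomposable pencil of degree $d$ with coefficients in one of the rings $A$ below. There is a non-zero $h\in A$, bounded as follows, such that every $\sigma$ with $h^\sigma\neq0$ is good.
\vskip 1mm

\noindent
{\rm (a)} If $A=\Zz$ and the coefficients have absolute value $\le\mathcal H$, then
$$|h|\le C(n,d)\,\mathcal H^{\,10^4d^2}.$$

\noindent
{\rm (b)} If $A=k[t_1,\dots,t_r]$ with $k$ of characteristic $0$, and the coefficients have degree $\le m$, then $\deg h\le 10^4\,r\,m\,d^2$.
\vskip 1mm

\noindent
{\rm (c)} In the situation of {\rm (b)} but with $k$ of any characteristic, $\deg h\le 30\,r!\,m\,d^4$.
\end{theorem}

The constant $C(n,d)$ depends only on $n$ and $d$; we do not make it explicit. The numerical constants have not been optimized.

\subsection{Situations where the bounds are attained}
The examples involve two variables and at most one parameter. They remain valid for all $n$ and $r$.

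\subsubsection{Situation 1: $A=k[t]$ in characteristic $0$} For $d\ge3$ take
$$F=y\prod_{i=1}^{d-1}(x-2^i)+x^2-t^mx.$$
As $F$ has degree $1$ in $y$, its finite spectral values are the $4^i-2^it^m$. Two of them merge when $t^m$ lies in $S=\{2^i+2^j\mid i<j\}$, a set with $e=\binom{d-1}2$ elements. Hence $\deg h\ge m\binom{d-1}{2}$.

\subsubsection{Situation 2: $A=\Zz$} Take the same polynomial with $m=1$ and $t$ a large integer, so that $\mathcal H=t$. Every prime factor of $\prod_{s\in S}(t-s)$ is bad. Fix an integer $p_0>\max(S\cup\{2e\})$ and put $t=N\tau$ with $N=\prod_{p\le p_0}p^{p_0}$. For $p\le p_0$, the numbers $t-s$ and $s$ have the same $p$-adic valuation. The number of $\tau\le X$ such that $p^2\mid t-s$ for some $p>p_0$ and some $s\in S$ is at most
$$e\sum_{p_0<p\le\sqrt{NX}}(X/p^2+1)\le X/2+o(X).$$
For the other $\tau$ we get $|h|\ge\prod_{s\in S}(t-s)/s$. So the exponent in (a) cannot be less than $\binom{d-1}2$.

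\subsubsection{Situation 3: $A=k[t]$ in characteristic $p$} Let $q=p^\ell$ with $\ell\ge2$, and let $\mathcal U,\mathcal V\subset k$ be $\Ff_p$-subspaces with $q$ elements, spanned by general bases. Define $a_0,\dots,a_\ell$ by $\prod_{u\in\mathcal U}(X-u)=\sum_i (a_iX)^{p^{\ell-i}}$ and set $P(x)=\sum_i a_ix^{p^i}$. Write $\equiv$ for congruence modulo the polynomials $R^p-R$. Since $cR^p\equiv c^{1/p}R$ for constants $c$, we have $uP(x)\equiv0$ for all $u\in\mathcal U$. Construct $Q(y)$ from $\mathcal V$ in the same way, and consider the pencil of degree $d=pq$ given by
$$F=P(x)+t\,Q(y)^p,\qquad G=Q(y).$$
It is indecomposable. Indeed, suppose that $F/G=\varphi(R)$ with $\deg\varphi\ge2$. The affine poles of $F/G$ are simple and lie along lines $y=$ constant. If $\varphi$ had two poles, $R$ would depend only on $y$. If it had only one, the poles of $F/G$ would be multiple.

For $u\in\mathcal U\setminus\{0\}$ and $v\in\mathcal V$ put $\lambda_{u,v}=((ut)^{1/p}-v)/u$. Then $u(F-\lambda_{u,v}G)\equiv uP+vQ\equiv0$, so $\lambda_{u,v}$ is a spectral value. Choose a basis $(u,u')$ of each plane of $\mathcal U$, and let $v,v'\in\mathcal V$ be independent. The values $\lambda_{u,v}\neq\lambda_{u',v'}$ merge at
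$$t=\frac{(u'v-uv')^p}{u{u'}^p-u'u^p}.$$
As a function of the bases of $\mathcal U$ and $\mathcal V$, this fraction is in lowest terms. Its denominator determines the plane, and its numerator then determines $(v,v')$. So these values of $t$ are distinct. After replacing $t$ by a general polynomial of degree $m$ we obtain
$$\deg h\ge m\,\frac{(q-1)^2(q-p)^2}{(p^2-1)(p^2-p)}\ge\frac{m\,d^4}{16\,p^8}.$$

\begin{remark}
Statement (b) also fails for polynomials in characteristic $p$. The polynomial $F=x^qP(y/x)-t(x^{q-1}+x^{q-q/p})$ has degree $q$ and squarefree leading form, so it is indecomposable. The computation above, applied to $u(F-\lambda)/x^q$ in the variables $y/x$ and $1/x$, shows that $\lambda_u=-u^{q-1}t^q-u^{p-1}t^p$ is a spectral value. The values $\lambda_u$ and $\lambda_{u'}$ merge at the $q/p-1$ solutions of $t^{q-p}\prod_{\zeta\in\Ff_q\setminus\Ff_p}(u-\zeta u')=-1$. Distinct planes give disjoint sets of solutions, so the number of bad $t$ is at least of order $q^3$.
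\end{remark}

\subsection{Proof of theorem \ref{thm:main}}

\subsubsection{1st stage: one form over a curve}
Let $B$ be a smooth projective curve over $k$. A form $f$ of degree $d$ over $k(B)$ defines a morphism $b\mapsto f_b$ from $B$ to the projective space of forms. The degree of this morphism is the {\it height} $\eta(f)$. By Gauss' lemma, heights are additive on products. If $\eta(f)>0$ and $\pi$ is a uniformizer at $b$, let $\nu_b\ge1$ be the largest integer such that a scalar multiple of $f$ is congruent to $f_b$ modulo $\pi^{\nu_b}$.

The next statement is auxiliary. Part (a) has the order of the classical bounds for pencils \cite{Ru}, \cite{Lo}. It will be essential that the genus of $B$ does not appear.

\begin{proposition}\label{prop:form}
Assume that $f$ is irreducible, of height $\eta$, and let $\RR$ be the finite set of $b\in B$ with $f_b$ reducible.

{\rm (a)} We have $\sum_{b\in\RR}\nu_b\le2d^2\eta$.

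{\rm (b)} In characteristic $0$, we have $\card\RR\le30\,d\,\eta$.
\end{proposition}

We may assume that $\RR\ne\emptyset$, so that $\eta>0$. By Bertini's theorem we may restrict to a general plane defined over $k$ and assume that $n=2$. The discriminant of the restriction of $f$ to a general line is a non-zero section of a line bundle of degree $(2d-2)\eta$. Hence the $b$ for which $f_b$ has a multiple factor satisfy
\begin{equation}\label{eq:nonred}
\textstyle\sum\nu_b\le(2d-2)\eta.
\end{equation}
Let $\RR_0$ be the set of the other points of $\RR$, which we may assume non-empty.

Let $Y_0\subset\Pp^2\times B$ be the surface $f=0$ and let $Y$ be the minimal resolution of its normalization. The map $Y\to Y_0$ is an isomorphism at the smooth points of the fibers of $Y_0$. Let $H$ be the pullback of the class of a line and $\omega$ the relative canonical class of $Y/B$. By adjunction and minimality we have, numerically,
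\begin{equation}\label{eq:adj}
\omega=(d-3)H+\eta\,Y_b-\Delta,
\end{equation}
where $Y_b$ is a fiber and $\Delta\ge0$ lies above the singular locus of $Y_0$. The class $H$ is nef, with $H^2=\eta$ and $H\cdot Y_b=d$. Thus $\omega\cdot H\le(2d-3)\eta$.

By the Hodge index theorem, the intersection form is negative semidefinite on the orthogonal of a fiber. So if $D\cdot Y_b=0$ and the divisors $Z_b$ lie in distinct fibers, with $Z_b^2<0$, then
\begin{equation}\label{eq:hodge}
\sum_b\frac{(D\cdot Z_b)^2}{-Z_b^2}\le-D^2.
\end{equation}

\begin{lemma}\label{lem:diag}
For each $b\in\RR_0$ let $Z_b$ be a divisor supported in $Y_b$. Assume that its direct image in $\Pp^2$ is $l_b\ge1$ times an irreducible component of $f_b=0$, of degree $a_b$. Then
$$\sum_{b\in\RR_0}\frac{l_b^2\,a_b(d-a_b)}{-Z_b^2}\le(d-1)(2d-1)\eta.$$
\end{lemma}

\begin{proof}
We have $Z_b^2<0$ by Zariski's lemma. As in \cite{HLZ}, we make a base change to a line. Choose a line $L$ transverse to the curves $f_b=0$, $b\in\RR_0$. Let $B_j$ be the normalizations of the components of $Y_0\cap(L\times B)$ that dominate $B$. Let $d_j$ be the degree of $B_j\to B$ and $\eta_j$ the degree of $H$ on $B_j$. Then $\sum d_j=d$ and $\sum\eta_j\le\eta$.

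The surface $Y_j$ attached to $f$ over $B_j$ has a tautological section $s_j$, which is not contained in the corresponding divisor $\Delta$. Adjunction and \eqref{eq:adj} give $-s_j^2=\omega\cdot s_j\le(d-3)\eta_j+d_j\eta$. Hence $D_j=H-ds_j$ satisfies
$$-D_j^2=-d_j\eta+2d\eta_j-d^2s_j^2\le(d^2-1)d_j\eta+d(d-1)(d-2)\eta_j,$$
and so $-\sum_jD_j^2\le d(d-1)(2d-1)\eta$.

The maps $B_j\to B$ are \'etale above $b\in\RR_0$. So there are $d$ points above $b$ in all, and the fiber at each contains a copy of $Z_b$. Its intersection with $D_j$ is $l_b(a_b-d)$ for $a_b$ of these points and $l_ba_b$ for the others. The squares of these numbers add up to $d\,l_b^2a_b(d-a_b)$. It remains to apply \eqref{eq:hodge} on each $Y_j$ and to sum.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:form} {\rm (a)}]
For $b\in\RR_0$ choose an irreducible factor $P$ of $f_b$, of degree $a$. Put $Z_b=\min({\rm div}\,P,\ \nu_bY_b)$ on $Y$. As $f\equiv f_b$ modulo $\pi^{\nu_b}$, the section $P$ vanishes to order $\ge\nu_b$ along the component $P=0$ of the fiber. So the lemma applies with $l_b=\nu_b$.

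Near $Y_b$, the line bundle $aH-Z_b$ has the sections $P$ and $\pi^{\nu_b}P'$, with $P'$ any form of degree $a$. No component of $Y_b$ is a common zero of these sections. Therefore
$$0\le(aH-Z_b)\cdot(\nu_bY_b-Z_b)=\nu_ba(d-a)+Z_b^2 .$$
The lemma now gives $\sum_{\RR_0}\nu_b\le(d-1)(2d-1)\eta$, and we add \eqref{eq:nonred}.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:form} {\rm (b)}]
Let $g$ be the genus of the generic fiber of $Y$. By minimality, a $(-1)$-curve in a fiber has positive degree against $H$. If $g=0$, every reducible fiber contains such a curve, and lemma \ref{lem:diag} gives $\card\RR_0\le(2d-1)\eta$.

Assume $g\ge1$. The surface $Y$ is obtained from its relatively minimal model by some number $\beta$ of blow-ups. The relative canonical class of that model is nef, by Arakelov's theorem \cite{Be} if $g\ge2$ and by the canonical bundle formula if $g=1$. Each of the $\beta$ total exceptional divisors contains a $(-1)$-curve. Hence $\beta\le\omega\cdot H$ and
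$$\omega^2\ge-\beta\ge-\omega\cdot H.$$
The direct image of $\omega$ on $B$ has rank $g$. It embeds in the direct image of the relative dualizing sheaf of $Y_0$, which is a sum of copies of a line bundle of degree $\eta$. So its degree $\chi$ is at most $g\eta$. Let $e_b\ge0$ be the topological Euler characteristic of $Y_b$ minus $2-2g$. Noether's formula gives
\begin{equation}\label{eq:noether}
\textstyle\sum_{b\in B}e_b=12\chi-\omega^2\le12g\eta+(2d-3)\eta.
\end{equation}

For $b\in\RR_0$ let $C_b\subset Y_b$ be the strict transform of a component of degree $a_b\le d/2$, and put $\delta_b=-C_b^2>0$. We claim that $\delta_b\le2e_b$. Write $Y_b=C+N$ with $C$ the reduced fiber, and let $\mu$ be the sum of the Milnor numbers of $C$. The Euler characteristic of $C$ is $\mu-\omega\cdot C-C^2$, and $C^2=N^2$. So $e_b=\mu+\omega\cdot N-N^2$. The divisor $N$ is contracted in $Y_0$, whence $\omega\cdot N\ge0$. Furthermore $C_b\cdot(C-C_b)\le\mu$ and $(C_b+N)^2\le0$. Thus
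$$\delta_b=C_b\cdot(C-C_b)+C_b\cdot N\le\mu+\tfrac12(\delta_b-N^2),$$
which proves the claim.

Put $\kappa=(2g-2)/d\ge 0$, $w=\kappa+3$ and $\xi_b=(\kappa H-\omega)\cdot C_b$. We have three estimates, with sums over $\RR_0$:
$$\sum\delta_b\le12wd\eta,\qquad\sum\frac{a_b}{\delta_b}\le4d\eta,\qquad\sum\frac{\xi_b^2}{\delta_b}\le(2\kappa+1)\,\omega\cdot H\le4wd\eta.$$
They come respectively from \eqref{eq:noether}, from lemma \ref{lem:diag}, and from \eqref{eq:hodge} with $D=\kappa H-\omega$.

The arithmetic genus of $C_b$ is at most that of a plane curve of degree $a_b$. So $\omega\cdot C_b\le a_b(a_b-3)+\delta_b$, that is, $a_b(w-a_b)\le\xi_b+\delta_b$. Whether $a_b\le w$ or not, it follows that
$$w\le\sqrt{a_bw}+|\xi_b|+\delta_b\le2\delta_b+\frac{a_bw}{2\delta_b}+\frac{\xi_b^2}{2\delta_b}.$$
Summing gives $\card\RR_0\le28d\eta$, and we add \eqref{eq:nonred}.
\end{proof}

From now on, either $k$ has characteristic $0$ and $\gamma=30d$, or $k$ is arbitrary and $\gamma=2d^2$.

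\begin{corollary}\label{cor:form}
Any form $f$ of degree $d$ over $k(B)$ keeps its factorization at all places above $b$, for all but at most $(\gamma+2d)\eta(f)$ points $b\in B$.
\end{corollary}

\begin{proof}
Let $f_j$ be the distinct prime factors of $f$ over $k(B)$. Write $f_j=g_j(x_0^{q_j},\dots,x_n^{q_j})$, where $q_j$ is the largest possible power of the characteristic ($q_j=1$ in characteristic $0$). Then $g_j$ is squarefree and $\eta(g_j)=\eta(f_j)$. Moreover $f_j$ keeps its factorization if and only if $g_j$ does.

Restrict to a general line. The discriminants of the $g_j$ and the resultants of the pairs $f_i,f_j$ have at most $2d\,\eta(f)$ zeros in all. Away from them, distinct factors of $f$ have coprime reductions.

The irreducible factors of $g_j$ are the conjugates of one of them, whose field of definition $k(B')$ is separable over $k(B)$. Its norm is $g_j$, so its height over $B'$ is $\eta(g_j)$. By proposition \ref{prop:form} it becomes reducible at no more than $\gamma\,\eta(g_j)$ points of $B'$. Summing over $j$ completes the proof.
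\end{proof}

\subsubsection{2nd stage: a pencil over a curve}
Put $c=9121\,d^2$ or $c=30\,d^4$, according to the choice of $\gamma$.

\begin{proposition}\label{prop:curve}
Let $T$ be a smooth projective curve over $k$. Let $(F,G)$ be a generically indecomposable pencil whose coefficients are sections of a line bundle of degree $m$ on $T$. Then at most $c\,m$ points of $T$ are bad.
\end{proposition}

\begin{proof}
Removing the common zeros of the coefficients lowers $m$ by at least their number. So we may assume that there are none. We may also assume $m\ge1$, since a constant pencil has no bad point.

On $S=T\times\Pp^1$ let $\Phi$ and $\Psi$ be the numerical classes of $\{t\}\times\Pp^1$ and $T\times\{\lambda\}$. Every effective divisor has class $u\Phi+v\Psi$ with $u,v\ge0$, hence is nef. The coefficients of $\mathcal F=\mu F-\lambda G$ are sections of a line bundle of ample class $D=m\Phi+\Psi$, and $D^2=2m$. Let $R\subsetneq S$ be the closed set where $\mathcal F$ is zero or reducible. Let $\Sigma$ be the union of its one-dimensional components, and let $I$ be the set of its isolated points at which $\mathcal F\neq0$. We discard four sets of points $t\in T$.
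\vskip 2mm

\noindent
{\it Degenerate pencils.} The specializations of $F$ and $G$ are linearly dependent for at most $2m$ points $t$, which we discard. In particular $\mathcal F$ has finitely many zeros on $S$.
\vskip 2mm

\noindent
{\it Merging spectral values.} A general curve $\Gamma$ in a very ample linear system meets $\Sigma$ transversally, at points where $\mathcal F\ne0$. Proposition \ref{prop:form}, applied to $\mathcal F|_\Gamma$, gives $\Sigma\cdot\Gamma\le\gamma D\cdot\Gamma$. So the class $u\Phi+v\Psi$ of $\Sigma$ satisfies
$$u\le\gamma m,\qquad v\le\gamma.$$
Write $\Sigma$ as the union of $u_0$ fibers $\{t\}\times\Pp^1$ and of irreducible curves $\Sigma_i$ dominating $T$. Each $\Sigma_i$ is defined by a separable binary form in $\lambda^{q},\mu^{q}$, where $q$ is its inseparable degree over $T$. The discriminant of that form has at most $\Sigma_i^2$ zeros. We discard these zeros, the points below $\Sigma_i\cap\Sigma_j$ for $i\ne j$, and the points below the $u_0$ fibers. Their number is at most
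$$\textstyle u_0+(\sum_i\Sigma_i)^2=u_0+2(u-u_0)v\le2\gamma^2m.$$

\noindent
{\it Changing factorizations.} Apply corollary \ref{cor:form} to $\mathcal F$ on the normalization of each $\Sigma_i$, and discard the points of $T$ below the exceptions. Their number is at most $(\gamma+2d)D\cdot\Sigma\le2\gamma(\gamma+2d)m$.
\vskip 2mm

\noindent
{\it New spectral values.} Finally we discard the points below $I$. Let $E$ be the exceptional divisor of the blow-up $\widetilde S$ of $S$ at $I$. An irreducible curve $\Gamma\subset S$ that meets $I$ is not contained in $R$, so proposition \ref{prop:form} applies on its normalization.

Suppose $\gamma=2d^2$. Part (a) of that proposition gives $\sum_{s\in I}\mult_s\Gamma\le\gamma D\cdot\Gamma$. Hence $\gamma D-E$ is nef, and $\card I\le\gamma^2D^2=2\gamma^2m$.

Suppose that the characteristic is $0$ and $\gamma=30d$. Part (b), applied to general very ample curves of $\widetilde S$, shows that $\gamma D-E$ is pseudo-effective. So for every rational $\gamma'>\gamma$ there is an effective $\Qq$-divisor $\Theta=\sum x_i\Gamma_i$ on $S$, of class $\gamma'D$, with $\mult_s\Theta\ge1$ for all $s\in I$. Delete the $\Gamma_i$ that miss $I$ and replace $x_i$ by $\min(x_i,1)$. The multiplicities remain $\ge1$, while $\Theta^2$ and $D\cdot\Theta$ do not increase.

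Put $m_{is}=\mult_s\Gamma_i$. For $i\neq j$ we have $\sum_sm_{is}m_{js}\le\Gamma_i\cdot\Gamma_j$. We also have $\sum_sm_{is}(m_{is}-1)\le\Gamma_i^2$. This is trivial if $\Gamma_i$ is a fiber; otherwise, intersect $\Gamma_i$ with a general polar with respect to $(\lambda,\mu)$. Using part (b) again we obtain
$$\textstyle\sum_sm_{is}^2\le2\Gamma_i^2+\card(\Gamma_i\cap I)\le2\Gamma_i^2+\gamma D\cdot\Gamma_i.$$
Therefore $\card I\le\sum_s(\mult_s\Theta)^2\le2\Theta^2+\gamma D\cdot\Theta$. Letting $\gamma'$ tend to $\gamma$ gives $\card I\le6\gamma^2m$.
\vskip 2mm

At any remaining $t$, the specialized pencil is indecomposable and its spectrum is the fiber of $\bigcup\Sigma_i$ above $t$. No two spectral values merge, and all factorizations are kept. So $t$ is good. The number of discarded points is at most $(9120d^2+2)m$ for $\gamma=30d$, and at most $(24d^4+8d^3+2)m$ for $\gamma=2d^2$.
\end{proof}

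\subsubsection{3rd stage: the bad locus, and proof of {\rm (c)}}

\begin{lemma}\label{lem:W}
Let $X$ be a normal integral scheme of finite type over $\Zz$ or $k$. Let $(F,G)$ be a generically indecomposable pencil whose coefficients are sections of a line bundle $H$ on $X$. There is a nowhere dense constructible set $W\subset X$ with the following property. Let $\OO$ be a valuation ring with algebraically closed fraction field, and let ${\rm Spec}\,\OO\to X$ send the generic point outside $W$. Then the induced pencil is indecomposable, and it has good reduction if and only if the closed point is sent outside $W$.
\end{lemma}

\begin{proof}
Let $K'$ be a finite normal extension of the function field $K$ of $X$, over which the spectral values $\lambda_i$ and the irreducible factors $Q_{ij}$ of the corresponding members are defined. Let $X_1$ be the normalization of $X$ in $K'$. Let $X'$ be the closure of the graph of the rational map $(\lambda_i,Q_{ij})$ from $X_1$ to a product of projective spaces.

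Let $W'\subset X'$ be the set of points at which the $\lambda_i$ and $Q_{ij}$ fail to list, without repetition, the spectral values and irreducible factors of an indecomposable pencil. It is constructible by Chevalley's theorem. It misses the generic point and is stable under ${\rm Aut}(K'/K)$.

Let $z\in X$. If the pencil at $z$ is not indecomposable, the whole fiber above $z$ lies in $W'$. Otherwise this fiber is finite, since on it the $\lambda_i$ are spectral values and the $Q_{ij}$ divide the corresponding members. By Zariski's main theorem, $X'\to X_1$ is then an isomorphism above $z$. As $X$ is normal, ${\rm Aut}(K'/K)$ is transitive on the fiber. So $W'$ is the full preimage of its image $W$. The lemma follows, because ${\rm Spec}\,\OO\to X$ lifts to $X'$.
\end{proof}

Combine this with proposition \ref{prop:curve}. For every morphism $\varphi:T\to X$ from a smooth projective curve, with image not contained in $\overline W$, we get
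\begin{equation}\label{eq:count}
\card\varphi^{-1}(W)\le c\,\deg\varphi^*H.
\end{equation}

For (b) and (c), take $X=\Pp^r_k$ and $H=\OO(m)$. It suffices to find a non-zero polynomial $h$ of the stated degree that vanishes on $W\cap k^r$. We may assume that this set is not empty.

To prove (c), let $e\ge1$ be the least degree of such a polynomial. There is a subset $W_0\subset W\cap k^r$, with $\binom{e-1+r}{r}$ points, on which evaluation of polynomials of degree $<e$ is bijective. Multiply the Lagrange polynomial of each $z\in W_0$ by the affine linear functions vanishing at $z$. As the Lagrange polynomials add up to $1$, this shows that the polynomials of degree $\le e$ vanishing on $W_0$ have no other common zero.

So $r-1$ general such polynomials cut out an affine curve of degree $\le e^{r-1}$, which contains $W_0$ and has no component in $\overline W$. Applying \eqref{eq:count} to its components gives
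$$e^r/r!\le\card W_0\le c\,m\,e^{r-1}.$$
Hence $e\le r!\,c\,m$, which is (c).

\subsubsection{4th stage: from curves to divisors, and proof of {\rm (b)}}
Inequality \eqref{eq:count} counts points without multiplicity. The next lemma shows that it still produces an effective divisor, with no loss depending on the dimension.

\begin{lemma}\label{lem:big}
Let $X$ be a smooth complex projective variety and $H$ a big and globally generated line bundle. Let $W$ be a nowhere dense constructible set satisfying \eqref{eq:count} for some constant $c$. Let $E=\sum E_i$ be a sum of distinct prime divisors whose generic points lie in $W$. Then $c'H-E$ is big for every $c'>c$.
\end{lemma}

\begin{proof}
Let $N=\dim X$. The case $N=1$ is clear, so assume $N\ge2$. Let $L$ be a big $\Qq$-divisor, with stable base locus $\mathbf B(L)$ and augmented base locus $\mathbf B_+(L)$. We use two facts on the restricted volume $\vol_{X|V}(L)$ along a prime divisor $V$.
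\begin{itemize}
\item The function $\vol$ is of class $C^1$ on the big cone, and its derivative at $L$ in the direction $V$ is $N\vol_{X|V}(L)$ \cite[theorems A and B]{BFJ}.
\item If $V$ is a component of $\mathbf B_+(L)$, then $\vol_{X|V}(L)=0$. Otherwise
$$\vol_{X|V}(L)=\lim_{\nu}\ \nu^{1-N}\card\big(V\cap D_1\cap\dots\cap D_{N-1}\setminus\mathbf B(L)\big),$$
where $\nu$ is large and divisible and the $D_j\in|\nu L|$ are general \cite[theorems B and C]{ELMNP}.
\end{itemize}
Let $\Gamma_\nu$ be the closure of the curve $D_1\cap\dots\cap D_{N-1}\setminus\mathbf B(L)$. As the $D_j$ are general, no component of $\Gamma_\nu$ lies in $\overline W$. For the same reason, the points of $\Gamma_\nu\cap E_i\setminus\mathbf B(L)$ lie in $W$ and on no other $E_{i'}$. A very general $H_0\in|H|$ is prime and not contained in $\mathbf B_+(L)$. For each $\nu$ it meets the general $\Gamma_\nu$ in $H\cdot\Gamma_\nu$ points, all outside $\mathbf B(L)$. Applying \eqref{eq:count} to the components of $\Gamma_\nu$ and passing to the limit, we find
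$$\textstyle\sum_i\vol_{X|E_i}(L)\le c\,\vol_{X|H_0}(L).$$
So the derivative of $\vol$ in the direction $cH-E$ is $\ge0$ at rational big classes, hence on the whole big cone. The function $\vol$ is continuous and vanishes outside that cone. So a ray starting at an ample class in the direction $cH-E$ never leaves the cone. Thus $cH-E$ is pseudo-effective, and $c'H-E$ is big.
\end{proof}

We prove (b), with $c=9121\,d^2$. By linear algebra, it suffices to bound the least degree of a polynomial vanishing on an arbitrary finite subset $W_0\subset W\cap k^r$. We may therefore assume $k=\Cc$. Apply lemma \ref{lem:big} to the blow-up of $\Pp^r$ at $W_0$, with $c'=10^4d^2$. For some $\nu\ge1$ it yields a non-zero homogeneous polynomial $\theta$ of degree $\nu c'm$ that vanishes to order $\nu$ on $W_0$. If $\mathfrak a$ is the homogeneous ideal of $W_0$, then $\theta^r$ lies in the symbolic power $\mathfrak a^{(r\nu)}$. This is contained in $\mathfrak a^\nu$ by \cite{ELS}. So $\mathfrak a$ has a non-zero element of degree $\le rc'm$, as required. (This last step is the inequality of Waldschmidt and Skoda.)

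\subsubsection{5th stage: reduction modulo $p$}
We prove (a). Since we may multiply $h$ by the g.c.d.\ of the coefficients, we assume that they are coprime. Then $(F,G)$ is a rational point $z$, of height $\le\mathcal H$, of the projective space of pairs. We take for $h$ the product of the bad primes.

By Noetherian induction it suffices to treat, for each closed irreducible $\Qq$-subvariety $Z$ of this space, the rational points of some dense open subset of $Z$, with a constant depending on $Z$. We may assume that $Z$ is geometrically irreducible, since otherwise its rational points are not dense. We may also assume that its generic pencil is indecomposable, since this is an open condition. If $Z$ is a point, lemma \ref{lem:W} shows that there are finitely many bad primes.

Otherwise resolve $Z$ and spread the resolution out to a smooth projective scheme $X$ over some $\Zz[1/N_0]$. Let $H$ be the pullback of $\OO(1)$ and let $W$ be given by lemma \ref{lem:W}. Write $W_\Qq$ as a finite union of locally closed sets $W_j$. After a further smooth modification, to which we pull back $H$ and $W$, the preimage of each closure $\overline{W_j}$ is a divisor. A component of it that meets the preimage of $W_j$ has its generic point in that preimage. Hence $W_\Qq$ is contained in a reduced divisor $E$ whose components all have their generic point in $W$.

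By \eqref{eq:count} and lemma \ref{lem:big}, the divisor $c'H-E$ is big for $c'=10^4d^2$. So for some $\nu\ge1$ there is a non-zero section $s$ of $\nu c'H$, defined over $\Qq$, that vanishes to order $\nu$ along $E$. After enlarging $N_0$, this vanishing and the inclusion $W\subset E$ hold over $\Zz[1/N_0]$.

Let $z$ be a rational point with $s(z)\ne0$, and let $p\nmid N_0$ be bad for $z$. The reduction of $z$ modulo $p$ lies in $W\subset E$, so $p^\nu$ divides $s(z)$. The norm of $s$ is bounded at infinity and at the primes dividing $N_0$. The product formula therefore gives
$$\nu\sum_{p\ {\rm bad},\ p\nmid N_0}\log p\le\nu c'\log\mathcal H+O(1),$$
where $O(1)$ depends only on $Z$. This proves (a) and completes the proof of theorem \ref{thm:main}. \qed

\section{A linear bound in two variables}\label{sec:linear}

In this section $n=2$, the field $k$ has characteristic $0$, $A=k[t]$ and $K=k(t)$. We ask only for the conclusion of (1), so spectral values are allowed to merge.

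\begin{theorem}\label{thm:linear}
Let $F\in k[t][x,y]$ have degree $d\ge2$ in $(x,y)$ and degree $\le m$ in $t$. Assume that its leading form in $(x,y)$ is squarefree over $K$. Then the conclusion of {\rm (1)} holds with $\deg h\le C\,m\,d$, where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
This order is optimal. For $d\ge3$ take $F=y^d+y-x^d-t^mx$. Its critical points are non-degenerate, and the critical values $(1-1/d)(y-t^mx)$ are distinct. A reducible fiber would contain at least $d-1\ge2$ critical points, so the spectrum is empty. But $y-t^mx$ divides $F$ when $t^{md}=1$. Hence $\deg h\ge md$.
\end{remark}

The idea is to construct one polynomial, of degree $O(d)$ in $(x,y)$ and $O(m)$ in $t$, whose specializations are divisible by all the small factors of all the fibers. We use the following standard fact.
\vskip 1mm

\noindent
(*) {\it If $U,V$ are polynomials in $x,y$ over a field, with coprime leading forms, then the ideal $(U,V)$ has codimension $\deg U\deg V$. Each of its elements of degree $e$ can be written $\alpha U+\beta V$ with both terms of degree $\le e$.}

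\begin{proof}[Proof of theorem \ref{thm:linear}]
{\it The auxiliary polynomial.} Fact (*) applies to $J=(F_x,F_y)\subset K[x,y]$. We look for
$$f=\sum_{i=0}^{15}Q_iF^i\in J,\qquad Q_i\in k[t][x,y],\quad\deg_{x,y}Q_i<d/2,$$
with the $Q_i$ not all zero. The $Q_i$ have at least $2d^2$ coefficients in all. The space $\mathcal P$ of polynomials of degree $\le16d-2$ has dimension $\rho\le128d^2$. By (*), its subspace $J\cap\mathcal P$ has codimension $<d^2$ and has a basis made of monomial multiples of $F_x$ and $F_y$.

Writing $f$ in this basis gives $\rho$ homogeneous linear equations in at least $\rho+d^2$ unknowns, with coefficients of degree $\le15m$ in $t$. For $\tau=1920m$ we have $(\rho+d^2)(\tau+1)>\rho(\tau+15m+1)$. So there is a non-zero solution in polynomials of degree $\le\tau$, and its $Q_i$ are not all zero. Then $f\ne0$, because $\deg_{x,y} Q_i<d$.

Let $f_0$ be the product of the distinct prime factors of $f$ in $k[t,x,y]$, and let $f_1=\Jac(F,f_0)$ be the Jacobian with respect to $(x,y)$. Put $f_2=f_0f_1$ if $f_1\ne0$, and $f_2=f_0$ otherwise. Then $f_2$ has degree $O(d)$ in $(x,y)$ and $O(m)$ in $t$. We discard the points of $k$ at which the discriminant of the leading form of $F$ vanishes, or $f_2$ specializes to zero, or the homogenization of $f_2$ does not keep its factorization. By corollary \ref{cor:form} there are $O(md)$ such points.

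Fix any other $t^*\in k$, with local ring $\OO$, and a place of $\overline K$ above it. A star denotes reduction. The leading form of $F^*$ is squarefree of degree $d$, so $F^*$ is indecomposable. The $\OO$-module $\OO[x,y]/(F_x,F_y)$ is finite and both its fibers have dimension $(d-1)^2$, so it is free. Consequently $f^*\in(F_x^*,F_y^*)$, and the critical values of $F$ are integral over $\OO$. The spectral values are critical values, since two factors of a fiber meet in the affine plane. So the specialization is defined at $\specdiv(F)$.
\vskip 2mm

\noindent
{\it Small factors lift.} Suppose that $F^*-\lambda_0=UV$ with $U$ irreducible of degree $\le d/2$. The leading forms of $U$ and $V$ are coprime, and $(F_x^*,F_y^*)\subset(U,V)$. Modulo $U$, the polynomial $f^*$ is congruent to $\sum Q_i^*\lambda_0^i$, which therefore lies in $(U,V)$. Its degree is less than $\deg V$, so by (*) it is a multiple of $U$. Hence $U$ divides $f^*$, and so it divides $f_0^*$. As $U$ divides $\Jac(F^*,U)$, it also divides $f_1^*$.

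Since $f_2$ keeps its factorization, $U$ is the reduction of a common irreducible factor $\widetilde U\in\overline K[x,y]$ of $f_0$ and $f_1$. As $f_0$ is squarefree, $\widetilde U$ divides $\Jac(F,\widetilde U)$. So $F$ is constant on the curve $\widetilde U=0$. In other words $\widetilde U$ divides $F-\lambda$ for some spectral value $\lambda$, and $\lambda^*=\lambda_0$.
\vskip 2mm

\noindent
{\it Counting the factors.} Reduction identifies the $d$ points at infinity of the fibers of $F$ with those of $F^*$. A factor of a fiber passes through a subset $S$ of these points; attach to it the vector $\mathbf 1_S-(\card S/d)\mathbf 1\in\Qq^d$. The factors of $F-\lambda$ give vectors spanning a space $\Lambda_\lambda$ of dimension $n(\lambda)-1$. This space is already spanned by the vectors of the irreducible factors of degree $\le d/2$, since at most one factor is left out.

Two distinct fibers meet only at infinity, with multiplicity $d$ at each point. So for factors of distinct fibers, B\'ezout's theorem reads $d\,\card(S\cap S')=\card S\,\card S'$. This says that the spaces $\Lambda_\lambda$ are pairwise orthogonal.

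Define $\Lambda^*_{\lambda_0}$ in the same way for $F^*$. Reduction of factors gives $\Lambda_\lambda\subset\Lambda^*_{\lambda^*}$. Since small factors lift, we conclude that
$$\Lambda^*_{\lambda_0}=\bigoplus_{\lambda^*=\lambda_0}\Lambda_\lambda,$$
where $\lambda$ runs over the spectrum of $F$. Taking dimensions gives $\specdiv(F^*)=\specdiv(F)^*$.
\end{proof}

\end{document}
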